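\documentclass[DIV=13]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\Ee}{\mathrm{E}}
\newcommand{\Zz}{\mathrm{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ISS}{\textup{ISS}}
\newcommand{\iISS}{\textup{iISS}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
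\DeclareMathOperator{\id}{id}
\setlist[enumerate]{label=\textup{\alph*)},itemsep=0.2ex}
\title{Self-improvement of structured continuous maximal regularity:\\ the exact class of spaces and optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We determine the Banach spaces on which every structured maximal regularity estimate for continuous functions improves to an estimate for an Orlicz space. They are exactly the spaces without a complemented copy of $c_0$. On spaces of finite cotype $q$, a case left open by Preu\ss ler and Schwenninger, we obtain more: structured $\Ll^p$-maximal regularity for all $p>q$ and, for groups, admissibility with respect to the Lorentz space $\Ll^{q,1}$. Both conclusions are optimal. As applications, we find the exact range of validity of Baillon's theorem, of the Desch--Schappacher theorem without its smallness condition, and of the equivalence of input-to-state stability and its integral variant for continuous inputs.
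\end{abstract}

\section{Introduction}

The solution of a linear evolution equation can often be estimated by the supremum norm of the forcing term. Such an estimate does not show that a force acting for a short time has a small effect, which is what fixed-point and perturbation arguments require. It is therefore useful to know when the supremum norm can be replaced by an integral norm at no cost.

Let $A$ generate a $\Cc_0$-semigroup $T$ on a Banach space $X$ with extrapolation space $X_{-1}$. For a Banach space $U$ and $B\in\LL(U,X_{-1})$, the mild solution of $\dot x=Ax+Bu$, $x(0)=0$, is
\[
 (\Phi u)(t):=\Phi_tu:=\int_0^tT(t-s)Bu(s)\dd s\in X_{-1}.
\]
Given a function space $\Zz$, the operator $B$ is \emph{$\Zz$-admissible} if $\Phi_1$ maps $\Zz([0,1];U)$ boundedly into $X$. For $B=A_{-1}B_0$ with $B_0\in\LL(U,X)$, admissibility with respect to the continuous functions $\Cc$ is equivalent to \emph{$B_0$-structured $\Cc$-maximal regularity} of $A$, that is, to boundedness of $\Phi\colon\Cc([0,1];U)\to\Cc([0,1];X)$; see \cite[Thm.~A.3]{PS}. For $\Cc$-admissible $B$ we write
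\[
 \kappa(t)=\norm{\Phi_t}_{\LL(\Cc([0,t];U),X)},
\]
and $B$ is \emph{zero-class} if $\kappa(t)\to0$ as $t\searrow0$.

The main theorem of Preu\ss ler and Schwenninger \cite[Thm.~3.7]{PS} states that a $\Cc$-admissible operator is admissible for some Orlicz space $\Ee_F$ if $\Phi_1$ is weakly compact. We replace weak compactness by a necessary and sufficient condition (Theorem~\ref{thm:operator}). This leads to a complete description of the state spaces on which the improvement is automatic.

\begin{theorem}\label{thm:spaces}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has no complemented subspace isomorphic to $c_0$;
\item for every $\Cc_0$-semigroup on $X$ and every Banach space $U$, each $\Cc$-admissible $B\in\LL(U,X_{-1})$ is $\Ee_F$-admissible for some Young function $F$;
\item for every exponentially stable analytic semigroup on $X$, each $\Cc$-admissible $B\in\LL(\C,X_{-1})$ is zero-class.
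\end{enumerate}
\end{theorem}

Condition a) holds for all dual spaces and for all spaces of finite cotype. For the latter, the improvement can be quantified.

\begin{theorem}[Theorems~\ref{thm:Lp} and~\ref{thm:lorentz}]\label{thm:introcotype}
Let $X$ have cotype $q$, let $B$ be $\Cc$-admissible and let $q<p<\infty$.
\begin{enumerate}
\item $\Phi$ is bounded from $\Ll^p([0,1];U)$ to $\Ll^p([0,1];X)$.
\item $B$ is $\Ll^{p,1}$-admissible if and only if $\kappa(t)=O(t^{1/p})$ as $t\searrow0$.
\item If $T(1)$ is bounded below, for instance if $T$ is a group, then $B$ is $\Ll^{q,1}$-admissible, and hence $\Ll^p$-admissible.
\end{enumerate}
\end{theorem}

For the translation group on $\Ll^q(\R)$, statement a) can fail at $p=q$, and no larger rearrangement invariant space can replace $\Ll^{q,1}$ in c). Moreover, if $T(1)$ has dense range but is not bounded below, then no single Young function works for all $B$.

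\subsection{Literature overview}

Orlicz-admissibility was linked to integral input-to-state stability in \cite{JNPS}. It was derived from $\Ll^\infty$-admissibility for classes of diagonal and analytic semigroups in \cite{JNPS,JSZ,JPPRS}.

In \cite[Cor.~3.8, Cor.~3.11, Thm.~3.17]{PS}, Orlicz-admissibility is derived from $\Cc$-admissibility if $X$ is reflexive, if $X$ has nontrivial type, or if $X\not\supset c_0$ and $\Cc([0,1];U)$ has Pe\l czy\'nski's property (V). Each of these assumptions implies condition a) of Theorem~\ref{thm:spaces}. The case of finite cotype is posed as an open problem in \cite[Rem.~3.18]{PS}.

More recently, Arora, Preu\ss ler and Schwenninger \cite[Prop.~2.1]{APS} proved that the stronger hypothesis of $\Ll^\infty$-admissibility always implies Orlicz-admissibility. Their result reappears as one implication of Theorem~\ref{thm:operator}. For $\Cc$-admissibility there are counterexamples on $c_0$: Kato's example \cite[Ex.~2.3]{JSW}, where $\dim U=\infty$, and an example with $U=\C$ and a non-analytic semigroup \cite[Sect.~4]{APS}. Either one gives the implication from b) to a) in Theorem~\ref{thm:spaces}. It is also shown in \cite[Sect.~4]{APS} that a zero-class operator need not be Orlicz-admissible.

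The closest predecessor of Theorem~\ref{thm:introcotype} is \cite[Thm.~3.3]{JPPRS}: if $X$ and $U$ are both Hilbert spaces and $T$ is left-invertible, then $\Ll^\infty$-admissibility implies $\Ll^2$-admissibility. Example~\ref{ex:lorentz} shows that the assumption on $U$ cannot be omitted there.

Our proofs do not use sun duality, but they borrow several classical ideas. Condition c) of Theorem~\ref{thm:operator} comes from the theory of strongly bounded operators on $\Cc(K;U)$, where its relation to copies of $c_0$ is well known \cite{Dob,BL}. Projections onto $c_0$ were obtained from weak* null sequences by Emmanuele \cite{Emm} and Schlumprecht \cite{Sch}; the point here is that the semigroup always supplies such a sequence. Theorem~\ref{thm:introcotype} combines the argument behind Pisier's factorization theorem \cite{Pis} with an averaging over translations in the spirit of Stein's maximal principle \cite{Ste}.

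\subsection{Structure of the paper}

Section~\ref{sec:semivar} expresses Orlicz-admissibility through a set function. Section~\ref{sec:main} proves the main results and their optimality. Section~\ref{sec:appl} treats input-to-state stability, perturbations and Baillon's theorem. Two examples are worked out in the appendix.

\subsection{Terminology and notation}

Banach spaces are complex, $(e_n)$ is the unit vector basis of $c_0$, $\abs E$ is the Lebesgue measure of $E$, and $1/q+1/q'=1$. The extension of $T$ to $X_{-1}$ is again called $T$. Its generator $A_{-1}$ has domain $X$. We put $M:=\sup_{0\le t\le1}\norm{T(t)}_{\LL(X)}$.

A \emph{Young function} is a convex, strictly increasing function $F\colon[0,\infty)\to[0,\infty)$ such that $F(r)/r$ tends to $0$ at $0$ and to $\infty$ at $\infty$. The space $\Ee_F([0,1];U)$ is the closure of the simple functions in the norm $\inf\{k>0:\int_0^1F(\norm{u(s)}/k)\dd s\le1\}$. It contains $\Ll^\infty([0,1];U)$, and $\norm{\chi_E}_{\Ee_F}=1/F^{-1}(1/\abs E)$.

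For a continuous, concave, increasing function $\phi\ne0$ on $[0,1]$ with $\phi(0)=0$, the \emph{Lorentz space} $\Lambda_\phi([0,1];U)$ is defined by the norm
\[
 \norm u_{\Lambda_\phi}:=\int_0^\infty\phi\bigl(\abs{\{s:\norm{u(s)}>r\}}\bigr)\dd r .
\]
For $\phi(t)=t^{1/p}$ this is $\Ll^{p,1}$. We have $\Ll^r\subset\Ll^{p,1}\subsetneq\Ll^p$ for $1<p<r$.

The space $X$ has \emph{cotype} $q\in[2,\infty)$ with constant $C_q$ if $(\sum_i\norm{x_i}^q)^{1/q}\le C_q\,\mathbb E\norm{\sum_i\epsilon_ix_i}$ for all finite families in $X$, where the $\epsilon_i$ are independent random signs. Such a space does not contain $c_0$.

\section{Semivariation and Orlicz spaces}\label{sec:semivar}

\subsection{The semivariation}

Let $\Aa$ consist of the finite unions of bounded intervals $[a,b)\subset[0,\infty)$, and let $\Aa_\tau:=\{E\in\Aa:E\subset[0,\tau)\}$. A \emph{step function} is a finite sum of functions $\chi_Ev$ with $E\in\Aa$ and $v\in U$. We reverse time and set
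\[
 Ju:=\int_0^\infty T(s)Bu(s)\dd s\in X_{-1}
\]
for integrable $u$ with compact support in $[0,\infty)$. Then $\Phi_tu=J(\chi_{[0,t)}u(t-\cdot))$. Moreover, $J$ is bounded from $\Ll^1([0,1];U)$ to $X_{-1}$, and
\begin{equation}\label{eq:shift}
 J(u(\cdot-h))=T(h)Ju,\qquad h\ge0 .
\end{equation}

For $y\in X_{-1}$ we have $A_{-1}\int_0^tT(s)y\dd s=T(t)y-y$, so $t\mapsto\int_0^tT(s)y\dd s$ is continuous with values in $X$. Hence, if $u$ is a step function, then $Ju\in X$ and $\Phi u$ is continuous with values in $X$. The same identity shows that the averages $V_hy:=h^{-1}\int_0^hT(s)y\dd s$, $0<h\le1$, satisfy
\begin{equation}\label{eq:V}
 V_h\in\LL(X_{-1},X),\qquad\norm{V_h}_{\LL(X)}\le M,\qquad\lim_{h\searrow0}\norm{V_hx-x}_X=0\quad(x\in X).
\end{equation}

For $E\in\Aa$ and $\epsilon>0$ define
\begin{align*}
 \nu(E)&:=\sup\{\norm{Ju}_X:u\text{ a step function},\ \norm{u(\cdot)}\le\chi_E\},\\
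 \omega(\epsilon)&:=\sup\{\nu(E):E\in\Aa_1,\ \abs E\le\epsilon\}.
\end{align*}
The set function $\nu$ is monotone and subadditive. By \eqref{eq:shift},
\begin{equation}\label{eq:nushift}
 \nu(E+h)\le M\nu(E),\qquad0\le h\le1 .
\end{equation}
Part b) of the next lemma is the known description of $\Cc$-admissibility by bounded semivariation; compare \cite{Tra} and \cite[App.~A.2]{PS}.

\begin{lemma}\label{lem:basic}
Let $B\in\LL(U,X_{-1})$.
\begin{enumerate}
\item For every step function $u$ and $\epsilon>0$ there is a continuous $\tilde u$ with $\norm{\tilde u(\cdot)}\le\norm{u(\cdot)}$ and $\norm{Ju-J\tilde u}_X\le\epsilon$.
\item $B$ is $\Cc$-admissible if and only if $\nu([0,1))<\infty$. In this case $\kappa(t)=\nu([0,t))<\infty$ for all $t>0$.
\item Every step function satisfies $\norm{Ju}_X\le\int_0^\infty\nu(\{\norm u>r\})\dd r$.
\item Let $\Zz$ be $\Ee_F$ or $\Lambda_\phi$. If $\norm{Ju}_X\le C\norm u_\Zz$ for all step functions on $[0,1)$, then $\Phi$ is bounded from $\Zz([0,1];U)$ to $\Cc([0,1];X)$. In particular, $B$ is $\Zz$-admissible.
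\end{enumerate}
\end{lemma}

\begin{proof}
a) By summing over disjoint intervals, it suffices to treat $u=\chi_{[a,b)}v$. For small $h>0$, the function $g_h:=h^{-1}\int_0^h\chi_{[a,b-h)}(\cdot-r)\dd r$ is continuous and $0\le g_h\le\chi_{[a,b)}$. By \eqref{eq:shift} and \eqref{eq:V}, $J(g_hv)=V_h\int_a^{b-h}T(s)Bv\dd s\to Ju$ in $X$ as $h\searrow0$.

b) If $\Phi_t$ is bounded into $X$, then $\nu([0,t))\le\norm{\Phi_t}$ by a). Conversely, let $\nu([0,1))<\infty$. Then $\nu([0,t))<\infty$ for all $t$ by \eqref{eq:nushift}. A function $u\in\Cc([0,t];U)$ is a uniform limit of step functions $u_n$ on $[0,t)$. The sequence $(Ju_n)$ is Cauchy in $X$ and tends to $Ju$ in $X_{-1}$. Thus $Ju\in X$ and $\norm{Ju}_X\le\nu([0,t))\norm u_\infty$.

c) Let $0=r_0<\dots<r_n$ be the values of $\norm{u(\cdot)}$. Apply the triangle inequality to the decomposition $u=\sum_{j=1}^n(r_j-r_{j-1})\chi_{\{\norm u\ge r_j\}}\,u/\norm{u(\cdot)}$.

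d) Since $\Zz$ is rearrangement invariant, $\norm{\Phi_tu}_X\le C\norm u_\Zz$ for step functions $u$ and all $t\le1$. Step functions are dense in $\Zz$. The resulting extension agrees with $\Phi$ because $\Zz$ embeds into $\Ll^1$.
\end{proof}

\subsection{A criterion for Orlicz-admissibility}

The following criterion of de la Vall\'ee Poussin type takes the place of \cite[Thm.~3.4]{PS}. It needs no assumption on $U$.

\begin{proposition}\label{prop:orlicz}
A $\Cc$-admissible operator $B$ is $\Ee_F$-admissible for some Young function $F$ if and only if $\omega(\epsilon)\to0$ as $\epsilon\searrow0$. In this case $B$ is zero-class.
\end{proposition}

\begin{proof}
If $B$ is $\Ee_F$-admissible, then
\begin{equation}\label{eq:necessary}
 \kappa(\epsilon)\le\omega(\epsilon)\le C/F^{-1}(1/\epsilon),\qquad0<\epsilon\le1,
\end{equation}
and the right-hand side tends to $0$. Conversely, choose $\epsilon_k>0$ with $\omega(\epsilon_k)\le4^{-k}$ and put
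\[
 F(r):=r^2+\sum_{k\ge0}\epsilon_k^{-1}\max\{2^{1-k}r-1,0\}.
\]
The sum is locally finite, $F$ is a Young function, and $F(2^k)\ge1/\epsilon_k$. A step function on $[0,1)$ with $\norm u_{\Ee_F}\le1$ satisfies $\abs{\{\norm u>r\}}\le1/F(r)$. By Lemma~\ref{lem:basic}\,c),
\[
 \norm{Ju}_X\le\kappa(1)+\int_1^\infty\omega(1/F(r))\dd r\le\kappa(1)+\sum_{k\ge0}2^k4^{-k}.
\]
Lemma~\ref{lem:basic}\,d) completes the proof.
\end{proof}

If the criterion fails, then it already fails on disjoint sets. The first half of the proof is a standard exhaustion argument for submeasures.

\begin{lemma}\label{lem:disjoint}
Let $B$ be $\Cc$-admissible and suppose that $\omega(\epsilon)>\eta>0$ for all $\epsilon>0$. Then there are pairwise disjoint sets $D_n\in\Aa_1$ with $\inf_n\nu(D_n)>0$.
\end{lemma}

\begin{proof}
Assume that no such sequence exists. Choose $E_n\in\Aa_1$ with $\abs{E_n}\le2^{-n}$ and $\nu(E_n)>\eta$. For each $n\ge1$ there is $N\ge n$ such that $G_n:=E_n\cup\dots\cup E_N$ satisfies
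\[
 \nu(E_m\setminus G_n)\le2^{-n-1}\eta\qquad\text{for all }m\ge n .
\]
Indeed, otherwise we could choose $n=m_0<m_1<\cdots$ such that $\nu$ exceeds $2^{-n-1}\eta$ on each of the disjoint sets $E_{m_{j+1}}\setminus(E_n\cup\dots\cup E_{m_j})$.

The sets $H_n:=G_1\cap\dots\cap G_n\in\Aa_1$ decrease, and $\abs{H_n}\le2^{1-n}$. Since $E_n\subset H_n\cup\bigcup_{k\le n}(E_n\setminus G_k)$, we have $\nu(H_n)>\eta/2$.

Fix $n$. By \eqref{eq:V}, there are $h\in(0,1]$ and a step function $u$ with $\norm{u(\cdot)}\le\chi_{H_n}$ and $\norm{V_hJu}_X>\eta/2$. As $m\to\infty$, we have $J(\chi_{H_m}u)\to0$ in $X_{-1}$, and hence $V_hJ(\chi_{H_m}u)\to0$ in $X$. So, for large $m$,
\[
 M\nu(H_n\setminus H_m)\ge\norm{V_hJ(\chi_{H_n\setminus H_m}u)}_X>\eta/2 .
\]
Iterating, we obtain disjoint sets $H_{n_j}\setminus H_{n_{j+1}}$ on which $\nu$ exceeds $\eta/(2M)$, a contradiction.
\end{proof}

\section{Main abstract results}\label{sec:main}

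\subsection{Complemented copies of $c_0$}

The key observation is that a $c_0$-sequence in $X$ which tends to zero in $X_{-1}$ has a subsequence with complemented span.

\begin{lemma}\label{lem:projection}
Let $S\in\LL(c_0,X)$ and $x_n:=Se_n$. If $\inf_n\norm{x_n}_X>0$ and $x_n\to0$ in $X_{-1}$, then there are a subsequence $(x_{n_k})$ and $Q\in\LL(X,c_0)$ with $Qx_{n_k}=e_k$ for all $k$.
\end{lemma}

\begin{proof}
The hypotheses pass to subsequences, with $S$ modified accordingly. Put $\eta:=\inf_n\norm{x_n}_X$. By \eqref{eq:V}, $V_hx_n\to0$ in $X$ for each fixed $h$. We may therefore assume that $\norm{V_{1/k}x_k}_X\le\eta/2$ for all $k$. The Hahn--Banach theorem gives $y_k'\in X'$ with $\norm{y_k'}\le2/\eta$ and $y_k'(x_k-V_{1/k}x_k)=1$. Set
\[
 x_k':=y_k'\circ(\id_X-V_{1/k})\in X'.
\]
Then $x_k'(x_k)=1$, and $(x_k')$ is bounded and weak* null by \eqref{eq:V}.

The sequence $(x_k)$ is weakly null. Passing to a further subsequence of the pairs $(x_k,x_k')$, we can thus arrange that $\abs{x_j'(x_k)}\le4^{-\max\{j,k\}}$ for $j\ne k$. Define $Q_0\in\LL(X,c_0)$ by $Q_0x:=(x_j'(x))_j$. Then
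\[
 \norm{Q_0S-\id_{c_0}}\le\sup_j\sum_{k\ne j}\abs{x_j'(x_k)}\le\sum_{k\ge1}4^{-k}=\tfrac13 .
\]
Hence $Q:=(Q_0S)^{-1}Q_0$ has the required property.
\end{proof}

We call a sequence of functions $(u_n)$ \emph{disjoint} if the sets $\{u_n\ne0\}$ are pairwise disjoint.

\begin{theorem}\label{thm:operator}
Let $X$ and $U$ be Banach spaces and let $B\in\LL(U,X_{-1})$ be $\Cc$-admissible. The following are equivalent:
\begin{enumerate}
\item $B$ is $\Ee_F$-admissible for some Young function $F$;
\item $B$ is $\Ll^\infty$-admissible;
\item $\norm{\Phi_1u_n}_X\to0$ for every bounded disjoint sequence $(u_n)$ in $\Cc([0,1];U)$;
\item there do not exist a bounded disjoint sequence $(u_n)$ in $\Cc([0,1];U)$ and $Q\in\LL(X,c_0)$ such that $Q\Phi_1u_n=e_n$ for all $n$.
\end{enumerate}
If these conditions fail, then $X$ contains a complemented copy of $c_0$.
\end{theorem}

\begin{proof}
Condition a) implies b) since $\Ll^\infty$ embeds into $\Ee_F$. It implies c) since bounded disjoint sequences tend to $0$ in $\Ee_F$. Clearly c) implies d).

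Suppose that b) holds and d) fails. With the sum taken pointwise, $a\mapsto Q\Phi_1(\sum_na_nu_n)$ is then a bounded projection of $\ell^\infty$ onto $c_0$. By Phillips' theorem \cite[Sect.~2.5]{AK} there is no such projection. So b) implies d).

Now suppose that a) fails. Proposition~\ref{prop:orlicz} and Lemma~\ref{lem:disjoint} give disjoint sets $D_n\in\Aa_1$ with $\inf_n\nu(D_n)>0$. By Lemma~\ref{lem:basic}\,a), there are continuous functions $v_n$ with $\norm{v_n(\cdot)}\le\chi_{D_n}$ and $\inf_n\norm{Jv_n}_X>0$. The functions $u_n:=v_n(1-\cdot)$ are disjoint, so $Sa:=\Phi_1(\sum_na_nu_n)$ defines an operator $S\in\LL(c_0,X)$. Since $\abs{D_n}\to0$, we have $Se_n=Jv_n\to0$ in $X_{-1}$. By Lemma~\ref{lem:projection}, a subsequence of $(u_n)$ violates d). This proves the equivalence.

Finally, if $(u_n)$ and $Q$ violate d) and $S$ is defined as above, then $QS=\id_{c_0}$. Thus $SQ$ is a projection of $X$ onto a copy of $c_0$.
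\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Theorem~\ref{thm:operator} shows that a) implies b), and Proposition~\ref{prop:orlicz} shows that b) implies c). If a) fails, then $X\simeq c_0\oplus Y$. Example~\ref{ex:analytic} provides a semigroup and a control operator on $c_0$ that violate c). Extending the semigroup by $\e^{-t}\id_Y$ shows that c) fails on $X$.
\end{proof}

\begin{remark}\label{rem:comparison}
If d) of Theorem~\ref{thm:operator} fails, then $\id_{c_0}$ factors through $\Phi_1$, so $\Phi_1$ is not weakly compact. Hence the theorem contains \cite[Thm.~3.7]{PS}. Weak compactness is not necessary, as $X=U=\ell^1$, $A=0$, $B=\id_X$ shows. The implication from b) to a) is due to \cite{APS}.

A complemented subspace of a dual space is complemented in its own bidual, and $c_0$ is not. So Theorem~\ref{thm:spaces} applies to every dual space. This includes spaces such as $\ell^2(\ell^\infty)$, which contain $c_0$ and carry semigroups with unbounded generators.
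\end{remark}

\subsection{Cotype assumptions}

Throughout this subsection, $X$ has cotype $q<\infty$ with constant $C_q$, the space $U$ is arbitrary, and $B\in\LL(U,X_{-1})$ is $\Cc$-admissible. We first dominate $\nu^q$ by an absolutely continuous measure. The construction of $\mu$ in the proof follows Pisier's argument \cite{Pis} for operators on scalar $\Cc(K)$ spaces.

\begin{proposition}\label{prop:weight}
For $0<\tau\le2$ there is a function $w\ge0$ with $\int_0^\tau w\dd s\le1$ such that
\begin{equation}\label{eq:weight}
 \nu(E)\le2C_q\,\kappa(\tau)\Bigl(\int_Ew\dd s\Bigr)^{1/q},\qquad E\in\Aa_\tau .
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi$ be the supremum of $(\sum_i\norm{Ju_i}_X^q)^{1/q}$ over all finite families of step functions with $\sum_i\norm{u_i(\cdot)}\le\chi_{[0,\tau)}$. For such a family, $\norm{J(\sum_i\pm u_i)}_X\le\kappa(\tau)$ for all signs. Hence $\pi\le C_q\kappa(\tau)$. The case $\pi=0$ is trivial, so we rescale $B$ to have $\pi=1$. As $q^{1/q}\le2$, it suffices to find $w$ with $\nu(E)^q\le q\int_Ew\dd s$.

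For each $n$ choose such a family $(u_i)$ and functionals $x_i'\in X'$ with $\sum_i\norm{x_i'}^{q'}\le1$ and $\operatorname{Re}\sum_ix_i'(Ju_i)\ge1-1/n$. Then
\[
 m_n(E):=\operatorname{Re}\sum_ix_i'(J(\chi_Eu_i)),\qquad E\in\Aa_\tau,
\]
is finitely additive with values in $[-1,1]$. Write $E^c:=[0,\tau)\setminus E$. If $u$ is a step function with $\norm{u(\cdot)}\le\chi_E$, then $u$ and the functions $\chi_{E^c}u_i$ together form a family as in the definition of $\pi$. By H\"older's inequality it follows that
\[
 \nu(E)^q+\abs{m_n(E^c)}^q\le1 .
\]
Let $\mu$ be a cluster point of $(m_n)$ in the compact space $[-1,1]^{\Aa_\tau}$. It is finitely additive, $\mu([0,\tau))=1$, and
\[
 \nu(E)^q\le1-\abs{1-\mu(E)}^q\le q\mu(E)
\]
by convexity. In particular, $\mu\ge0$.

It remains to remove the singular part of $\mu$. Let $w$ be the almost everywhere derivative of the nondecreasing function $t\mapsto\mu([0,t))$. Then $\sigma(E):=\mu(E)-\int_Ew\dd s$ is nonnegative and finitely additive on $\Aa_\tau$, and $t\mapsto\sigma([0,t))$ has derivative zero almost everywhere. Given $\epsilon>0$, Vitali's covering theorem yields $G\in\Aa_\tau$ with $\sigma(G)\le\epsilon$ and $\abs{G^c}\le\epsilon$. Splitting $G^c$ at $1$ and using \eqref{eq:nushift}, we get
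\[
 \nu(E)\le\nu(E\cap G)+\nu(G^c)\le\Bigl(q\int_Ew\dd s+q\epsilon\Bigr)^{1/q}+(1+M)\,\omega(\epsilon).
\]
Since $X\not\supset c_0$, Theorem~\ref{thm:operator} and Proposition~\ref{prop:orlicz} give $\omega(\epsilon)\to0$. Letting $\epsilon\searrow0$ ends the proof.
\end{proof}

\begin{theorem}\label{thm:Lp}
There is $w\ge0$ with $\int_0^1w\dd s\le1$ such that, for $q<p<\infty$ and $K_p:=2C_q\,p/(p-q)$,
\begin{equation}\label{eq:pointwise}
 \norm{\Phi_tu}_X\le K_p\,\kappa(1)\Bigl(\int_0^tw(t-s)\norm{u(s)}^p\dd s\Bigr)^{1/p}
\end{equation}
for all $t\in[0,1]$ and $u\in\Ll^\infty([0,1];U)$. Moreover,
\begin{equation}\label{eq:LpLp}
 \norm{\Phi u}_{\Ll^p([0,1];X)}\le K_p\,\kappa(1)\norm u_{\Ll^p([0,1];U)},\qquad u\in\Ll^p([0,1];U).
\end{equation}
\end{theorem}

\begin{proof}
Take $w$ from Proposition~\ref{prop:weight} with $\tau=1$. Let $u$ be a step function on $[0,1)$ and $a:=(\int_0^1w\norm u^p\dd s)^{1/p}$. Lemma~\ref{lem:basic}\,c), \eqref{eq:weight} and Chebyshev's inequality give
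\[
 \norm{Ju}_X\le2C_q\kappa(1)\int_0^\infty\min\{1,(a/r)^{p/q}\}\dd r=K_p\,\kappa(1)\,a .
\]
This proves \eqref{eq:pointwise} for step functions. Any $u\in\Ll^\infty$ is the almost everywhere limit of a uniformly bounded sequence of step functions $u_n$. By dominated convergence, $(\Phi_tu_n)$ is Cauchy in $X$ and tends to $\Phi_tu$ in $X_{-1}$. So \eqref{eq:pointwise} holds for $u$.

Integrating the $p$th power of \eqref{eq:pointwise} over $t$ yields \eqref{eq:LpLp} for step functions. If step functions $u_n$ tend to $u$ in $\Ll^p$, then $(\Phi u_n)$ is Cauchy in $\Ll^p([0,1];X)$ and tends to $\Phi u$ uniformly in $X_{-1}$. This gives the general case.
\end{proof}

The weight $w$ depends on $B$. Averaging over translations removes it.

\begin{lemma}\label{lem:average}
Let $0<\delta\le1$ and $\delta<\tau\le2$. Every $E\in\Aa$ with $E\subset[\delta,\tau)$ satisfies
\[
 \nu(E)\le2MC_q\,\kappa(\tau)\,(\abs E/\delta)^{1/q}.
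\]
\end{lemma}

\begin{proof}
For $0\le h\le\delta$ we have $E-h\in\Aa_\tau$. By \eqref{eq:nushift} and \eqref{eq:weight},
\[
 \nu(E)^q\le M^q\nu(E-h)^q\le(2MC_q\kappa(\tau))^q\int_Ew(s-h)\dd s .
\]
Integrate over $h\in[0,\delta]$ and use $\int_0^\delta w(s-h)\dd h\le1$.
\end{proof}

\begin{theorem}\label{thm:lorentz}
Let $X$ have cotype $q<\infty$ and let $B$ be $\Cc$-admissible.
\begin{enumerate}
\item Let $\Lambda_\phi$ be a Lorentz space such that $\phi(t)\le c\,(t/s)^\alpha\phi(s)$ for $0<s\le t\le1$, with some $c>0$ and $0<\alpha<1/q$. Then $B$ is $\Lambda_\phi$-admissible if and only if $\kappa(t)=O(\phi(t))$ as $t\searrow0$.
\item $B$ is $\Ll^p$-admissible for some $p<\infty$ if and only if $\kappa(t)=O(t^\alpha)$ for some $\alpha>0$.
\item If $T(1)$ is bounded below, then $B$ is $\Ll^{q,1}$-admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}\,c) and d), an estimate $\omega\le C\phi$ on $(0,1]$ implies $\Lambda_\phi$-admissibility.

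a) Necessity follows from $\norm{\chi_{[0,t)}}_{\Lambda_\phi}=\phi(t)$. Conversely, let $\kappa\le C\phi$ on $(0,1]$, and let $E\in\Aa_1$ with $\abs E\le\epsilon\le1$. We cut $E$ at the points $2^k\epsilon$ and apply Lemma~\ref{lem:average} to all pieces except $E\cap[0,\epsilon)$:
\begin{align*}
 \nu(E)&\le\kappa(\epsilon)+2MC_q\sum_{k\ge0,\ 2^k\epsilon<1}2^{-k/q}\,\kappa(\min\{2^{k+1}\epsilon,1\})\\
 &\le C\phi(\epsilon)\Bigl(1+2cMC_q\sum_{k\ge0}2^{-k/q}\,2^{(k+1)\alpha}\Bigr).
\end{align*}
The series converges because $\alpha<1/q$.

b) $\Ll^p$-admissibility implies $\kappa(t)=O(t^{1/p})$. For the converse we may assume $\alpha<1/q$. Then a) applies with $\phi(t)=t^\alpha$, and any $p>1/\alpha$ works.

c) Let $\norm{T(1)x}\ge\gamma\norm x$ for all $x\in X$, where $\gamma>0$. For $E\in\Aa_1$, \eqref{eq:shift} and Lemma~\ref{lem:average} with $\delta=1$, $\tau=2$ give
\[
 \gamma\,\nu(E)\le\nu(E+1)\le2MC_q\,\kappa(2)\abs E^{1/q}.\qedhere
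\]
\end{proof}

\subsection{Optimality}

Example~\ref{ex:lorentz} shows, for every $q\in[2,\infty)$, that the space $\Ll^{q,1}$ in Theorem~\ref{thm:lorentz}\,c) is optimal and that Theorem~\ref{thm:Lp} does not extend to $p=q$. The threshold for \eqref{eq:LpLp} is in fact sharp on each infinite-dimensional space. Let $q_X\in[2,\infty]$ be the infimum of all $q$ such that $X$ has cotype $q$.

\begin{proposition}\label{prop:threshold}
Let $\dim X=\infty$ and $1\le p<q_X$. There is no constant $K$ such that $\norm{\Phi u}_{\Ll^p}\le K\kappa(1)\norm u_{\Ll^p}$ holds for all $A\in\LL(X)$, $B\in\LL(\C,X)$ and $u\in\Cc([0,1])$.
\end{proposition}

\begin{proof}
Write $q=q_X$. For $a\in\C^n$ put $\abs a_q:=(n^{-1}\sum_j\abs{a_j}^q)^{1/q}$, read as $\max_j\abs{a_j}$ if $q=\infty$. By the Maurey--Pisier theorem \cite{MP}, for each $n$ there are $y_1,\dots,y_n\in X$ with $\abs a_q\le\norm{\sum_ja_jy_j}\le2\abs a_q$ for all $a\in\C^n$. Put $y_{n+1}:=0$, choose $A\in\LL(X)$ with $Ay_j=n(y_{j+1}-y_j)$, and let $Bz:=nzy_1$. Then
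\[
 T(s)B1=\sum_{j=1}^ng_j(s)y_j,\qquad g_j(s)=n\e^{-ns}\frac{(ns)^{j-1}}{(j-1)!}.
\]
Each $g_j$ is a probability density on $(0,\infty)$ with mean $j/n$ and variance $j/n^2\le1/n$. In particular, $\kappa(1)\le2$.

Let $u\in\Cc^1(\R)$ have support in $(0,1/2)$. The coefficient of $y_j$ in $\Phi_tu$ is $\int_0^\infty g_j(s)u(t-s)\dd s$, which differs from $u(t-j/n)$ by at most $n^{-1/2}\norm{u'}_\infty$. Hence $\liminf_{n\to\infty}\norm{\Phi_tu}_X\ge\norm u_{\Ll^q}$ for $t\in[1/2,1]$. If $K$ existed, Fatou's lemma would give $2^{-1/p}\norm u_{\Ll^q}\le2K\norm u_{\Ll^p}$ for all such $u$. This is false for $p<q$.
\end{proof}

\begin{remark}
Reflexivity cannot replace finite cotype in Theorem~\ref{thm:lorentz}\,c). Consider the translation group on $X=(\bigoplus_{n\ge2}\Ll^n(\R))_{\ell^2}$ and $B1:=(2^{-n}\delta_0)_n\in X_{-1}$. Then $\norm{\Phi_1u}_X^2=\sum_n4^{-n}\norm u_{\Ll^n}^2$. So $B$ is $\Cc$-admissible, but not $\Ll^p$-admissible for any finite $p$.
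\end{remark}

We next examine the assumption on $T(1)$. For one diagonal semigroup, \cite[Ex.~5.2]{JNPS} shows that $\Ll^p$-admissibility can fail for all finite $p$. This turns out to be a general phenomenon.

\begin{proposition}\label{prop:norate}
Let $X$ be any Banach space and suppose that $T(1)$ has dense range but is not bounded below. Let $\psi\colon(0,1]\to(0,\infty)$ tend to $0$ at $0$. Then there are a Banach space $U$ and a $\Cc$-admissible $B\in\LL(U,X_{-1})$ with $\limsup_{t\searrow0}\kappa(t)/\psi(t)=\infty$.
\end{proposition}

\begin{proof}
We indicate the dependence of $\kappa$ on the control operator by a subscript. Fix $t\in(0,1/2]$ and put $\epsilon:=t/M^2$. By the semigroup law, $T(t)$ also has dense range and is not bounded below. So there is $x\in X$ with $\norm{T(t)x}=1$ and $\norm{T(2t)x}\le\epsilon$. Let $U_t$ be $X$ with the equivalent norm
\[
 \norm v_{U_t}:=\max\{\norm v/\norm x,\ \norm{T(2t)v}/\epsilon\},
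\]
and let $B_t\colon U_t\to X$ be the identity.

The input $u(s):=M^{-1}T(s)x$, $s\in[0,t]$, takes values in the unit ball of $U_t$, and $\Phi_tu=tM^{-1}T(t)x$. Thus $\kappa_{B_t}(2t)\ge\kappa_{B_t}(t)\ge t/M$. On the other hand, $\norm{T(s)B_t}_{\LL(U_t,X)}\le M\epsilon=t/M$ for $2t\le s\le1$. Therefore
\[
 \kappa_{B_t}(1)\le\kappa_{B_t}(2t)+t/M\le2\kappa_{B_t}(2t).
\]
After rescaling $B_t$, we have $\kappa_{B_t}(1)=1$ and $\kappa_{B_t}(2t)\ge1/2$. For $\lambda:=\log(2M)$, the identity
\[
 (\id_X-\e^{-\lambda}T(1))R(\lambda,A)B_tv=\int_0^1\e^{-\lambda s}T(s)B_tv\dd s
\]
then gives $\norm{R(\lambda,A)B_t}\le2$. So the norms $\norm{B_t}_{\LL(U_t,X_{-1})}$ are bounded independently of $t$.

Choose $t_n\searrow0$ with $\psi(2t_n)\le4^{-n}$. On $U:=(\bigoplus_{n\ge1}U_{t_n})_{\ell^1}$ define $B\in\LL(U,X_{-1})$ by $Bv:=\sum_n2^{-n}B_{t_n}v_n$. Then $\kappa_B(1)\le1$ and $\kappa_B(2t_n)\ge2^{-n-1}\ge2^{n-1}\psi(2t_n)$.
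\end{proof}

\begin{corollary}
Let $X$ have finite cotype and let $T(1)$ have dense range. With $U$ ranging over all Banach spaces, the following are equivalent:
\begin{enumerate}
\item $T$ extends to a $\Cc_0$-group;
\item every $\Cc$-admissible operator is $\Ll^p$-admissible for some $p<\infty$;
\item there is one Young function $F$ for which all $\Cc$-admissible operators are $\Ee_F$-admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lorentz}\,c), a) implies b) and c). If a) fails, then $T(1)$ is not invertible, hence not bounded below. Proposition~\ref{prop:norate} with $\psi(t)=1/\log(\e/t)$ rules out b). With $\psi(t)=1/F^{-1}(1/t)$ it rules out c), by \eqref{eq:necessary}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Input-to-state stability}

Let $\Zz$ be $\Cc$ or $\Ll^\infty$, and let $\mathcal K$ be the class of continuous, strictly increasing functions on $[0,\infty)$ that vanish at $0$. The linear system $(A,B)$ is \emph{$\Zz$-input-to-state stable} ($\Zz$-\ISS) if $T$ is exponentially stable and $\norm{\Phi_tu}_X\le C\norm u_\infty$ for some $C$, all $t>0$ and all $u\in\Zz([0,t];U)$. It is \emph{integral} \ISS{} ($\Zz$-\iISS) if instead the last bound is
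\[
 \norm{\Phi_tu}_X\le\theta\Bigl(\int_0^t\rho(\norm{u(s)})\dd s\Bigr)
\]
with some $\theta,\rho\in\mathcal K$. The next result gives \cite[Cor.~4.7]{PS} its optimal hypothesis on $X$.

\begin{corollary}
The properties $\Cc$-\ISS, $\Ll^\infty$-\ISS, $\Cc$-\iISS{} and $\Ll^\infty$-\iISS{} coincide for all linear systems on $X$ if and only if $X$ contains no complemented copy of $c_0$.
\end{corollary}

\begin{proof}
Each property implies exponential stability and $\Cc$-admissibility. If $X$ contains no complemented copy of $c_0$, then $B$ is $\Ee_F$-admissible by Theorem~\ref{thm:spaces}. An exponentially stable, $\Ee_F$-admissible system is $\Ll^\infty$-\ISS{} and $\Ll^\infty$-\iISS{} by \cite[Prop.~2.10, Thm.~3.1]{JNPS}, so it has all four properties.

Otherwise, take a system violating Theorem~\ref{thm:spaces}\,c). It is $\Cc$-\ISS{} since $\kappa(t)\le\kappa(1)\sum_{k\ge0}\norm{T(k)}$. It is not $\Cc$-\iISS, since that would give $\kappa(t)\le\theta(t\rho(1))\to0$.
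\end{proof}

\begin{corollary}
Let $X$ have cotype $q$, let $q<p<\infty$ and let $(A,B)$ be $\Cc$-\ISS. Then there is $0\le W\in\Ll^1(0,\infty)$ such that
\[
 \norm{\Phi_tu}_X^p\le\int_0^tW(t-s)\norm{u(s)}^p\dd s,\qquad t>0,\ u\in\Ll^\infty([0,t];U).
\]
\end{corollary}

\begin{proof}
Extend $u$ by zero, so that $\Phi_tu=\sum_{k\ge0}T(k)\Phi_1(u(t-k-1+\cdot))$. The numbers $c_k:=\norm{T(k)}$ are summable. By \eqref{eq:pointwise} and H\"older's inequality, the claim holds with $W(k+s):=(K_p\kappa(1))^p(\sum_jc_j)^{p-1}c_k\,w(s)$ for $0\le s<1$.
\end{proof}

\subsection{Perturbation theory}

For the remaining two converse statements we use Kato's example \cite[Ex.~2.3]{JSW}. On $X=c_0\oplus Y$ let
\begin{equation}\label{eq:kato}
 A=\operatorname{diag}(-n)\oplus0 .
\end{equation}
For $B=A_{-1}$, the $n$th coordinate of $Ju$ is $-\int_0^\infty n\e^{-ns}u_n(s)\dd s$. Thus $A_{-1}$ is $\Cc$-admissible by Lemma~\ref{lem:basic}\,b).

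\begin{corollary}
A Banach space $X$ contains no complemented copy of $c_0$ if and only if, for every generator $A$ on $X$ and every $\Cc$-admissible $B\in\LL(X,X_{-1})$, the part of $A_{-1}+B$ in $X$ generates a $\Cc_0$-semigroup.
\end{corollary}

\begin{proof}
The Desch--Schappacher theorem \cite[Cor.~III.3.3]{EN} gives generation whenever $\kappa(t)<1$ for some $t>0$. Without a complemented copy of $c_0$, this holds by Theorem~\ref{thm:spaces} and Proposition~\ref{prop:orlicz}. Otherwise, take \eqref{eq:kato} and $B=-2A_{-1}$. The part of $A_{-1}+B$ in $X$ is $-A$. It has every positive integer as an eigenvalue, so it is not a generator.
\end{proof}

\subsection{Maximal regularity and Baillon's theorem}

Baillon's theorem \cite{Bai} says that a generator with $\Cc$-maximal regularity is bounded if $X\not\supset c_0$. The structured version \cite[Thm.~4.14]{PS} requires the stronger hypothesis that $X^{\odot\prime}$, the dual of the sun dual, does not contain $c_0$. Both results hold under a weaker hypothesis, which is also necessary.

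\begin{theorem}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ contains no complemented copy of $c_0$;
\item whenever a generator $A$ on $X$ has $B_0$-structured $\Cc$-maximal regularity, we have $\lim_{t\searrow0}T(t)B_0=B_0$ and $\lim_{\lambda\to\infty}\lambda R(\lambda,A)B_0=B_0$ in $\LL(U,X)$;
\item every generator on $X$ with $\Cc$-maximal regularity is bounded.
\end{enumerate}
In particular, no unbounded generator on a dual Banach space has $\Cc$-maximal regularity.
\end{theorem}

\begin{proof}
Assume a), and let $A$ and $B_0$ be as in b). Then $B=A_{-1}B_0$ is zero-class by Theorem~\ref{thm:spaces} and Proposition~\ref{prop:orlicz}. Since $T(t)B_0v-B_0v=J(\chi_{[0,t)}v)$, we obtain $\norm{T(t)B_0-B_0}\le\kappa(t)\to0$. The second limit follows from
\[
 \norm{\lambda R(\lambda,A)B_0-B_0}\le\int_0^\infty\lambda\e^{-\lambda t}\norm{T(t)B_0-B_0}\dd t .
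\]
For $B_0=\id_X$, b) says that $T$ is uniformly continuous, which gives c). If a) fails, then \eqref{eq:kato} violates c). The last assertion follows from Remark~\ref{rem:comparison}.
\end{proof}

\appendix
\section{Appendix}

\subsection{An analytic semigroup on $c_0$}

\begin{example}\label{ex:analytic}
We construct an exponentially stable analytic semigroup on $c_0$ and a scalar control operator with $1/2\le\kappa(t)\le1$ for all $t>0$.

Let $\lambda_j:=100^j$. For $x\in\ell^\infty_N$, with $x_0:=0$, put
\[
 (S_N(z)x)_i:=\sum_{j\le i}\e^{-\lambda_jz}(x_j-x_{j-1})=\sum_{j<i}(\e^{-\lambda_jz}-\e^{-\lambda_{j+1}z})x_j+\e^{-\lambda_iz}x_i .
\]
The first expression shows that $S_N$ is an entire group, diagonal in the summing basis. The second gives $\norm{S_N(t)}\le\e^{-100t}$ for $t\ge0$, as well as
\[
 \norm{S_N(z)}\le\int_0^\infty\abs z\e^{-\lambda\operatorname{Re}z}\dd\lambda=\frac{\abs z}{\operatorname{Re}z},\qquad\operatorname{Re}z>0 .
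\]
Let $y_N:=((-1)^j)_{j\le N}$ and $f_{N,i}(t):=(S_N(t)y_N)_i$. The number $f_{N,N}(t)$ is a combination of the entries of $y_N$ with nonnegative weights of sum at most $1$. At $t_j:=1/(10\lambda_j)$, the $j$th weight is at least $\e^{-1/10}-\e^{-10}>0.9$. Hence $(-1)^jf_{N,N}(t_j)\ge0.8$ for $j\le N$, and
\[
 N-1\le v_N:=\max_{i\le N}\int_0^\infty\abs{f_{N,i}'(s)}\dd s<\infty .
\]
For $N\ge2$ choose $r_N\ge1$ with $\max_i\int_0^{r_N/N}\abs{f_{N,i}'}\dd s\ge v_N/2$.

On $X:=(\bigoplus_{N\ge2}\ell_N^\infty)_{c_0}=c_0$ let $T(t):=\bigoplus_NS_N(r_Nt)$. By the above bounds and the density of finitely supported vectors, $T$ is an exponentially stable analytic $\Cc_0$-semigroup. Since $v_N\to\infty$, the vector $y:=(y_N/v_N)_N$ lies in $X$. Define $B\in\LL(\C,X_{-1})$ by $B1:=A_{-1}y$. Then $J\chi_{[a,b)}=T(b)y-T(a)y$. Taking the supremum over step functions in each coordinate, we find
\[
 \nu([0,t))=\sup_{N,i}\ \frac1{v_N}\int_0^{r_Nt}\abs{f_{N,i}'(s)}\dd s\in[1/2,1],\qquad t>0 .
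\]
By Lemma~\ref{lem:basic}\,b), $B$ is $\Cc$-admissible but not zero-class.
\end{example}

\subsection{Optimality of the Lorentz space}

\begin{example}\label{ex:lorentz}
Let $2\le q<\infty$ and $T(t)f:=f(\cdot+t)$ on $X=\Ll^q(\R)$, a space of cotype $q$. Here $X_{-1}=\mathrm W^{-1,q}(\R)$ contains $\Ll^1(\R)$ continuously. Put
\[
 U:=\Bigl(\bigoplus_{k\ge0}\Ll^q(0,2^{-k})\Bigr)_{\ell^1},\qquad Bv:=\sum_{k\ge0}2^{k/q'}v_k .
\]
By H\"older's inequality, $\norm{Bv}_{\Ll^1}\le\norm v_U$, so $B\in\LL(U,X_{-1})$.

\emph{The operator $B$ is $\Cc$-admissible.} Let $g$ be a test function with $\norm g_{\Ll^{q'}}\le1$. Put $G:=(\mathcal M\abs g^{q'})^{1/q'}$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. Then
\[
 \abs{\langle T(s)Bv,g\rangle}\le\sum_k\norm{v_k}_{\Ll^q}\Bigl(2^k\int_{-s}^{-s+2^{-k}}\abs g^{q'}\dd\xi\Bigr)^{1/q'}\le G(-s)\norm v_U .
\]
The weak type inequality $\abs{\{G>r\}}\le2r^{-q'}$ gives $\int_{-1}^0G\dd s\le1+2/(q'-1)$. Hence $\nu([0,1))<\infty$.

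\emph{If $B$ is $\Zz$-admissible for a rearrangement invariant Banach function space $\Zz$, then $\Zz\subset\Ll^{q,1}$.} Let $a\ge0$ be bounded and nonincreasing on $(0,1)$. Fix $n\ge1$ and put $f:=2^{n/q}\chi_{(0,2^{-n})}$, a unit vector in $X$. For $0\le k<n$ and $s\in[2^{-k-2},2^{-k-1})$, the function $f(\cdot-s)$ vanishes outside $(0,2^{-k})$. Let $u(s)\in U$ have $k$th coordinate $a(s)f(\cdot-s)$ and all other coordinates zero. For the remaining $s$ put $u(s):=0$.

Then $\norm{u(\cdot)}\le a$. On the $k$th interval we have $T(s)Bu(s)=2^{k/q'}a(s)f$ and $2^k\ge1/(4s)$. Therefore
\[
 C\norm a_\Zz\ge\norm{Ju}_X\ge\frac14\int_{2^{-n-1}}^{1/2}s^{-1/q'}a(s)\dd s ,
\]
where $C$ is the admissibility constant. Letting $n\to\infty$ and using that the integrand is nonincreasing, we obtain
\[
 C\norm a_\Zz\ge\frac18\int_0^1s^{-1/q'}a(s)\dd s=\frac q8\norm a_{\Ll^{q,1}} .
\]
Rearrangement and monotone convergence give $\Zz\subset\Ll^{q,1}$. In particular, $B$ is not $\Ll^q$-admissible. For $q=2$ this happens for a unitary group on a Hilbert space.

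\emph{The operator $\Phi$ is not bounded from $\Ll^q$ to $\Ll^q$.} If $u$ is supported in $[0,1/2]$, then $\norm{\Phi_tu}_X=\norm{\Phi_{1/2}u}_X$ for $t\in[1/2,1]$. Boundedness of $\Phi$ would thus make $\Phi_{1/2}$, and hence $\Phi_1$, bounded from $\Ll^q$ to $X$. We have just excluded this.
\end{example}

\end{document}
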